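# Stable Patterns of Arbitrary Shape from Two Equally Diffusing Species

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single reaction–diffusion equation with no-flux boundary conditions has no stable patterns on a convex domain. Two species do form stable patterns, but the classical mechanisms require different diffusion rates and produce special shapes, such as spots and stripes. We show that neither restriction is intrinsic. On every smooth bounded domain, two species with equal diffusion rates and spatially homogeneous, monostable kinetics can form an exponentially stable pattern. Under an explicit open and dense condition on the boundary, such patterns approximate every continuous function locally uniformly. Among smooth simply connected planar domains, the disk is the only exception.

**Keywords:** reaction–diffusion systems, equal diffusion, stable patterns, boundary layers, Runge approximation

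## 1 Introduction

Our subject is the reaction–diffusion system

$$
\partial_t U=\Delta U+F(U)\quad\text{in }\Omega,\qquad \partial_\nu U=0\quad\text{on }\partial\Omega, \tag{1.1}
$$

where $\Omega\subset\mathbb R^n$, $n\ge1$, is a bounded domain with smooth boundary and outer normal $\nu$. The unknown $U=(u,v)$ has two real components, which diffuse at the same rate. The *kinetics* $F:\mathbb R^2\to\mathbb R^2$ is smooth and independent of space and time.

Stable nonconstant steady states, or *patterns*, have served as models of morphogenesis since Turing [21]. On convex domains they do not exist for one species, by the theorem of Casten–Holland [2] and Matano [11]. Similar obstructions hold for cooperative systems [7] and gradient systems [6]. For two species, stable layers and spikes are known when the diffusion rates are very different [16, 25]. In the shadow limit, where one rate is infinite, stability restricts the shape severely. On an interval, for instance, it forces monotonicity [14]. The relation between shape and stability is surveyed in [12, 13].

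We address two questions left by this theory.

1. Do stable patterns of two species require different diffusion rates?
2. Which shapes can a stable pattern of two species have in a homogeneous medium?

Equal diffusion cannot destabilize a linearly stable equilibrium, so Turing's mechanism is not available for (1.1). Nevertheless, Vastano et al. [23] observed steady patterns numerically in one dimension. Ninomiya [15] constructed kinetics with an asymptotically stable equilibrium for which equal diffusion creates nonconstant steady states, but these are unstable. Equal diffusion can also cause blow-up [18, 26]. Regarding the second question, the constructions of prescribed patterns known to us use many species or spatially varying inputs [4, 19, 22, 28].

We answer the first question negatively on every smooth domain. Our answer to the second is that, on a generic domain, *every shape can be approximated*. In both results all solutions of the well-stirred system $\dot U=F(U)$ converge to one equilibrium. The construction starts from a stable layer along $\partial\Omega$, whose tail provides positional information in the sense of Wolpert [27].

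Section 2 describes the mechanism on an ellipse. Section 3 contains the setting, two obstructions, and our comparison tools. The main results are stated in Section 4 and proved in Section 5.

## 2 From curvature to shape: an example

Let $\Omega$ be the interior of a noncircular ellipse, and let $d$ be the distance to its boundary. Think of a continuous function $\phi$ on $\overline\Omega$ as a gray-scale picture. We outline informally how a steady state of (1.1) can reproduce it.

First we build a stable half pulse on the half-line and place it, with width $\varepsilon\ll1$, along the whole boundary. Equal diffusion helps at this point. It shifts the spectrum of every tangential Fourier mode to the left, so one-dimensional stability suffices. Behind the layer we have $u\approx e^{-d/\varepsilon}$, and the kinetics can recover the distance from

$$
\rho=-\varepsilon\log u\approx d .
$$

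Next we let $v$ decay at a different rate from $u$ in a thin zone. The resulting amplitude of $v$ depends on the curvature $\kappa$ of the boundary. By superposition we can approximate any function of $\kappa$.

Functions of $\kappa$ have the symmetries of the ellipse, so this is not yet enough. We use them only to erect walls, which cut a curve parallel to the boundary into short arcs. A multistable reaction then holds $v$ at a level chosen separately on each arc.

Further inside, $v$ is almost harmonic. By Runge approximation, suitable levels make an affine function of $v$ close to $\phi$ outside a set of small measure. Finally $u$, whose tail is negligible at this depth, forms a local average of a truncation of that function. Averaging removes the exceptional set.

**Theorem 2.1 (Pictures in an ellipse).** *Let $\Omega$ be bounded by a noncircular ellipse, and let $\phi\in C(\overline\Omega)$. There are smooth kinetics $F_k$ and locally exponentially stable steady states $(u_k,v_k)$ of the corresponding systems (1.1) such that $u_k\to\phi$ uniformly on compact subsets of $\Omega$.*

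This is a special case of Theorem 4.2. The two species are used several times over, so the stages act back on each other. We will separate the stages in space and in amplitude until these effects are exponentially small.

## 3 Setting, obstructions, and tools

Throughout, $\Omega$ is bounded and connected with $C^\infty$ boundary. We write $\|\cdot\|$ for the supremum norm and the associated operator norm. Equations and operators on all of $\Omega$ carry Neumann conditions. The Neumann Laplacian is sectorial on $C(\overline\Omega)$ and has compact resolvent [9, Chapter 3].

A steady state $U$ is called *stable* if all eigenvalues of $\Delta+DF(U)$ have negative real part. It is then locally exponentially stable in the supremum norm [9, Chapter 9]. We call $F$ *monostable* if $\dot U=F(U)$ has a linearly stable equilibrium which attracts every orbit in $\mathbb R^2$.

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. We fix $a>0$ so small that $(y,t)\mapsto y-t\nu(y)$ maps $\partial\Omega\times[0,10a]$ diffeomorphically onto $\{d\le10a\}$, and we use $(y,d)$ as coordinates there. In terms of the principal curvatures $\kappa_i$, set

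$$
J(y,t)=\prod_{i=1}^{n-1}\bigl(1-t\kappa_i(y)\bigr),\qquad H(y,t)=\partial_t\log J(y,t). \tag{3.1}
$$

Then $\Delta d=H(y,d)$. For $n=1$ we have $J=1$ and $H=0$.

Two obstructions limit what can be true.

**Lemma 3.1 (One species [2, 11]).** *If $\Omega$ is convex, every stable steady state of a scalar equation $\partial_tu=\Delta u+f(u)$ with smooth $f$ is constant.*

**Lemma 3.2 (Rotational symmetry).** *If a one-parameter group of rotations preserves $\Omega$, then it preserves every stable steady state of (1.1).*

*Proof.* The derivative of $U$ along the group lies in the kernel of $\Delta+DF(U)$, so it vanishes. ∎

We also need two comparison tools. Consider a scalar equation $\Delta z+g(x,z)=0$ with smooth $g$. By a *supersolution* we mean a function which is locally the minimum of finitely many smooth functions with $\Delta z+g(x,z)\le0$, each satisfying the Neumann condition where its domain meets $\partial\Omega$. *Subsolutions* are defined with maxima and the opposite inequality. The first tool is the classical monotone iteration.

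**Lemma 3.3 (Minimal solutions; see [1]).** *If a subsolution $\underline z$ lies below a supersolution $\overline z$, there is a smallest solution between them. It lies below every supersolution which lies above $\underline z$.*

**Lemma 3.4 (Screening).** *Let $R_0=(\lambda+\varepsilon^{-2}-\Delta)^{-1}$, where $\operatorname{Re}\lambda\ge0$ and $\varepsilon$ is small. Let $0<t<t'\le2a$. If $h$ is supported in one of the sets $\{d\le t\}$ and $\{d\ge t'\}$, then on the other one*

$$
|R_0h|\le2\varepsilon^2e^{-(t'-t)/(2\varepsilon)}\|h\| .
$$

*Proof.* Positivity of the heat semigroup gives $|R_0h|\le(\varepsilon^{-2}-\Delta)^{-1}|h|\le\varepsilon^2\|h\|$. Compare the middle term with a multiple of $\cosh((t'-d)_+/2\varepsilon)$ on $\{d\ge t\}$, or of $\cosh(d/2\varepsilon)$ on $\{d\le t'\}$. Both functions satisfy $\varepsilon^2\Delta z\le z$. ∎

## 4 A curvature condition and main results

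Our first theorem needs no geometric assumption.

**Theorem 4.1 (Patterns on every domain).** *For every smooth bounded domain $\Omega\subset\mathbb R^n$ there is a smooth monostable $F$ such that (1.1) has a stable nonconstant steady state.*

By Lemma 3.2, arbitrary shapes require some asymmetry of the domain. Let $e_1,\dots,e_{n-1}$ be the elementary symmetric functions of the principal curvatures. We assume:

**(C)** *The differentials of $e_1,\dots,e_{n-1}$ are linearly independent at some point of $\partial\Omega$.*

For $n=1$ the condition is void. For $n=2$ it says that some boundary component is not a circle. For $n=3$ it says that the mean and Gauss curvatures are independent somewhere.

**Theorem 4.2 (Patterns of arbitrary shape).** *Suppose that $\Omega$ satisfies* (C)*. Let $\phi\in C(\overline\Omega)$, let $\Omega'\subset\Omega$ be compact, and let $\alpha>0$. Then there are a smooth monostable $F$ and a stable steady state $(u,v)$ of (1.1) such that*

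$$
|u-\phi|<\alpha\quad\text{on }\Omega' .
$$

Call $\Omega$ *universal* if this conclusion holds for all $\phi$, $\Omega'$, and $\alpha$.

**Corollary 4.3 (Universal domains).**

(i) *A smooth, bounded, simply connected planar domain is universal if and only if it is not a disk.*

(ii) *A domain in $\mathbb R^3$ enclosed by a real analytic surface of genus zero is universal if and only if it is not a solid of revolution.*

(iii) *In every dimension, the universal domains contain a $C^\infty$-open and dense set of smooth bounded domains. The same holds among domains with positive principal curvatures.*

Some comments on these statements follow.

- The number of species is optimal, by Lemma 3.1.
- Stable steady states persist under small changes of the diffusion rates and under $C^1$-small changes of $F$ near their range. If monostability is not required, $F$ can therefore be taken polynomial.
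- In Theorem 4.2 the kinetics depends on $\phi$, and the steady state is very large near $\partial\Omega$. Its stability is only local, because the homogeneous equilibrium is stable as well.

To our knowledge, the results go beyond earlier work in three ways.

1. They give stable patterns for two equally diffusing species on arbitrary smooth domains. The steady states in [15] are unstable, and the evidence in [23] is numerical and one-dimensional.
2. They produce prescribed shapes with two species and no imposed heterogeneity, in contrast to [4, 19, 22, 28]. We know of no such result even for unequal diffusion rates. The recent universality theorem [3] concerns the simulation of Turing machines, not spatial shape.
3. They show that the shape restrictions for shadow systems [12, 14] do not extend to general two-species systems. For example, stable patterns on a fixed ellipse can have arbitrarily many interior maxima, near prescribed points.

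Two problems remain open here. One is to treat domains which violate (C) without being rotationally symmetric. The other is to obtain arbitrary shapes on a ball, with stability understood modulo rotations.

## 5 Proof of the main results

The proof has four steps. We first construct the boundary layer, which gives Theorem 4.1. We then encode $\phi$ in boundary data for a harmonic function. Third, we make the second species store these data stably while the first is frozen. Last, we let the first species display $\phi$ and solve the coupled system.

Constants $C$ are independent of $\varepsilon$, which is always chosen last.

### 5.1 A stable boundary layer

We stabilize a scalar half pulse by a term which vanishes on the pulse but not on its unstable eigenfunction. This is noninvasive control in the sense of Pyragas [17], as used for spatial patterns by Schneider, de Wolff, and Dai [20]. Their control terms involve delays and spatial shifts. Ours has to be local, and it is generated by the second species.

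**Lemma 5.1 (A stable half pulse).** *There are a smooth $F_0:\mathbb R^2\to\mathbb R^2$, constants $u_\sharp,c_*>0$, and a solution $U_*=(u_*,v_*)$ of $U_*''+F_0(U_*)=0$ on $[0,\infty)$ with $U_*'(0)=0$, such that:*

(i) *$F_0(U)=-U$ whenever $u\le u_\sharp$. Moreover $u_*>0$, and $U_*(s)=(c_*e^{-s},0)$ for large $s$.*

(ii) *The Neumann operator $L=\partial_s^2+DF_0(U_*)$ on bounded uniformly continuous functions has its spectrum in $\{\operatorname{Re}\lambda<0\}$.*

(iii) *Every orbit of $\dot U=F_0(U)$ enters $\{u<u_\sharp\}$. In particular, $F_0$ is monostable.*

*Proof.* **Construction.** Fix a smooth even function $Q>0$, strictly decreasing on $(0,\infty)$, with $Q(t)=e^{-|t|}$ for $|t|\ge1$. For large $\ell$ put

$$
u_*(s)=\int_{s-\ell}^{s+\ell}Q,\qquad q(s)=-u_*'(s)=Q(s-\ell)-e^{-s-\ell}.
$$

Then $q>0$ on $(0,\infty)$. We have $q=2e^{-\ell}\sinh s$ on $[0,\ell-1]$, and $u_*=2e^{-s}\sinh\ell$ on $[\ell+1,\infty)$.

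Define $f$ by $f(u_*)=-u_*''$. It equals $-u$ near $0$ and is affine near $u_*(0)$, so we extend it affinely to $\mathbb R$. The function $P(u)=-2\int_0^uf$ satisfies $P(u_*)=q^2$.

Choose $p_0\in C_c^\infty(-1,1)$ and $0\le k\in C_c^\infty(0,1)$ with

$$
\int Q(t)p_0(t)e^{-t}\,dt=3,\qquad\int k(s)\cosh s\,ds=1 .
$$

Define $p$ and $\Gamma''$ by $p(u_*(s))=-p_0(s-\ell)$ and $\Gamma''(u_*(s))=\frac14e^\ell k(s)$, extended by zero. We take $\Gamma=0$ for small $u$. In the coordinates $(u,w)$, where $w=v-\Gamma(u)$, let $F_0$ be the vector field

$$
\dot u=f(u)+p(u)w,\qquad\dot w=-\Gamma''(u)P(u)-w. \tag{5.1}
$$

The system $U_t=U_{ss}+F_0(U)$ becomes

$$
u_t=u_{ss}+f(u)+p(u)w,\qquad w_t=w_{ss}-w+\Gamma''(u)\bigl(u_s^2-P(u)\bigr).
$$

Thus $(u,w)=(u_*,0)$ is a steady state, and (i) holds.

**Spectrum.** The operator $L$ is a compactly supported perturbation of $\partial_s^2-1$. Its spectrum outside $(-\infty,-1]$ therefore consists of eigenvalues. The eigenvalue problem reads

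$$
\lambda\hat u=\hat u''-\frac{q''}{q}\hat u-p_0(s-\ell)\hat w, \tag{5.2}
$$

$$
\lambda\hat w=\hat w''-\hat w+k(s)\bigl(\hat u\cosh s-\hat u'\sinh s\bigr), \tag{5.3}
$$

with $\hat u'(0)=\hat w'(0)=0$.

Suppose that there are eigenvalues with $\operatorname{Re}\lambda\ge0$ along a sequence $\ell\to\infty$. Let $\mu=\sqrt{1+\lambda}$, so that $\operatorname{Re}\mu\ge1$. The eigenfunctions are multiples of $e^{-\mu s}$ for $s\ge\ell+1$. All coefficients are bounded uniformly in $\ell$, so testing with the eigenfunction shows that $\lambda$ is bounded.

On $[0,\ell-1]$ we have $\hat u=\hat u(0)\cosh\mu s$. Hence (5.3) gives $\hat w=\hat u(0)N(\mu)e^{-\mu s}$ for $s\ge1$, where

$$
N(\mu)=\frac1\mu\int k(s)\cosh\mu s\,\bigl(\cosh s\cosh\mu s-\mu\sinh s\sinh\mu s\bigr)\,ds,\qquad N(1)=1 .
$$

If $\hat u(0)=0$, both components vanish identically. We may thus normalize $\hat u(0)=2e^{-\mu\ell}$. The last term in (5.2) is then $O(e^{-2\ell})$. Solving (5.2) across $[\ell-1,\ell+1]$ gives $|\hat u(\ell+t)|\le Ce^{-|t|}$ uniformly in $\ell$.

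Along a subsequence, $\mu\to\mu_\infty$ and $\hat u(\ell+\cdot)$ converges to an eigenfunction of $\partial_t^2-Q''/Q$ on $L^2(\mathbb R)$ which equals $e^{\mu_\infty t}$ for $t\le-1$. This self-adjoint operator has the positive null function $Q$. Consequently $\lambda\to0$, and the limit is $Q$.

Multiply (5.2) by $q$ and integrate. Since $q(0)=0$ and $q'(0)=2e^{-\ell}$, we obtain

$$
\lambda\Bigl(\int Q^2+o(1)\Bigr)=2e^{-\mu\ell}\Bigl(2e^{-\ell}-(3+o(1))e^{-\mu\ell}\Bigr).
$$

This first shows $\lambda=O(e^{-2\ell})$, so that $e^{-\mu\ell}=e^{-\ell}(1+o(1))$. It then yields $e^{2\ell}\lambda\to-2/\int Q^2$, a contradiction. We fix $\ell$ so large that (ii) holds.

**Monostability.** Put $u_\sharp=u_*(\ell+1)/3$. Add to $\Gamma$ a small multiple of a smooth function which vanishes for $u\le u_\sharp$ and has positive second derivative for $u>u_\sharp$. This preserves (i) and (ii).

Consider the arc $\mathcal C=\{w=0,\ 2u_\sharp\le u\le u_*(0)\}$. By (5.1), $\dot w<0$ on $\mathcal C$ except at $u=u_*(0)$, where $\dot w=0$ and $\dot u>0$. Let $h=w-h_0(u)$, where $h_0'\ge0$ is supported close to $u_*(0)$ and is positive at that point. Then $\dot h\le-c<0$ on a bounded neighborhood $\mathcal U$ of $\mathcal C$.

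Let $X$ be the vector field given by $\dot u=-u$, $\dot h=0$. Choose a cutoff $0\le\chi_0\le1$ which equals $1$ near $\mathcal C\cup\{u\le2u_\sharp\}$ and is supported in $\mathcal U\cup\{u<3u_\sharp\}$. Replacing $F_0$ by $\chi_0F_0+(1-\chi_0)X$ does not affect (i) or (ii).

While an orbit stays in $\{u\ge3u_\sharp\}$, the function $h$ changes only within $\mathcal U$, so it remains bounded. For a large constant $A$, the function $u+Ah$ decreases there at a uniform rate. The orbit therefore reaches $\{u<3u_\sharp\}$, where $\dot u=-u$. This proves (iii). ∎

Steady states concentrating on the whole boundary were constructed for a scalar equation by Malchiodi and Montenegro [10]. Those solutions are highly unstable. We use the same ansatz with the stable profile $U_*$.

**Lemma 5.2 (Boundary layer).** *There is $s_0>0$ such that, for small $\varepsilon$, the equation $\Delta U+\varepsilon^{-2}F_0(U)=0$ has a solution $U_0=(u_0,v_0)$ on $\Omega$ with these properties:*

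(i) *$\|U_0-U_*(d/\varepsilon)\|\le C\varepsilon$.*

(ii) *$\|(\lambda-\Delta-\varepsilon^{-2}DF_0(U_0))^{-1}\|\le C\varepsilon^2$ for $\operatorname{Re}\lambda\ge0$.*

(iii) *We have $C^{-1}\le e^{d/\varepsilon}u_0\le C$ on $\{d\le2a\}$, and $0<u_0\le Ce^{-2a/\varepsilon}$ on $\{d\ge2a\}$. On $\{d\ge\varepsilon s_0\}$ we have $\varepsilon^2\Delta U_0=U_0$ and $|v_0|\le C\varepsilon u_0$.*

(iv) *The function $\rho=-\varepsilon\log u_0$ satisfies*

$$
|\nabla\rho|^2=1+\varepsilon\Delta\rho\quad\text{on }\{d\ge\varepsilon s_0\}. \tag{5.4}
$$

*As $\varepsilon\to0$, $(\rho,\nabla\rho,\Delta\rho)\to(d,\nabla d,\Delta d)$ uniformly on compact subsets of $\{0<d<2a\}$.*

*Proof.* We first claim that

$$
\|\Phi\|\le C\bigl\|\bigl(\varepsilon^2\Delta+DF_0(U_*(d/\varepsilon))-\lambda\bigr)\Phi\bigr\| \tag{5.5}
$$

for small $\varepsilon$ and $\operatorname{Re}\lambda\ge0$. For large $|\lambda|$ this follows from sectoriality of $\Delta$.

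Suppose that (5.5) fails along a sequence with $\varepsilon\to0$ and bounded $\lambda$. Normalize $\|\Phi\|=1$ and rescale by $\varepsilon$ around a maximum point of $|\Phi|$. Elliptic estimates produce a bounded nonzero limit. It solves either $\Delta\Phi=(1+\lambda)\Phi$ on $\mathbb R^n$, which is impossible, or

$$
(\Delta_{x'}+L)\Phi=\lambda\Phi\quad\text{on }\mathbb R^{n-1}\times(0,\infty)
$$

with Neumann conditions. Since the diffusion is scalar, $\Delta_{x'}$ commutes with $L$. Uniqueness of bounded parabolic solutions gives $e^{\lambda t}\Phi=e^{t\Delta_{x'}}e^{tL}\Phi$. The right side tends to zero by Lemma 5.1(ii), because $L$ is sectorial. This contradiction proves (5.5). Invertibility follows from the Fredholm alternative.

Let $Y=-L^{-1}U_*'$, which decays exponentially. Consider the function

$$
U_*(d/\varepsilon)+\varepsilon H(y,0)Y(d/\varepsilon),
$$

cut off smoothly between $d=5a$ and $d=10a$. It satisfies the boundary condition and solves $\varepsilon^2\Delta U+F_0(U)=O(\varepsilon^2)$. By (5.5) and the contraction principle, there is an exact solution $U_0$ at distance $O(\varepsilon^2)$. This proves (i) and (ii).

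Choose $s_0$ such that $U_*=(c_*e^{-s},0)$ and $u_*\le u_\sharp/2$ for $s\ge s_0$. Then $\varepsilon^2\Delta U_0=U_0$ on $\{d\ge\varepsilon s_0\}$. The maximum principle gives $u_0>0$ and $|v_0|\le C\varepsilon u_0$ there.

Next put $A_0=c_*J^{-1/2}$, and let $A_1$ solve $2\partial_dA_1+HA_1=\Delta A_0$. The function $\tilde u=e^{-d/\varepsilon}(A_0+\varepsilon A_1)$ satisfies

$$
(\varepsilon^2\Delta-1)\tilde u=\varepsilon^3e^{-d/\varepsilon}\Delta A_1 .
$$

Choose $A_1(y,0)$, independently of $\varepsilon$, so that $\tilde u-u_0=O(\varepsilon^2)$ on $\{d=\varepsilon s_0\}$. On $\{\varepsilon s_0\le d\le10a\}$ we compare $|u_0-\tilde u|$ with

$$
C\varepsilon^2e^{-d/\varepsilon+Cd}+Ce^{(d-10a)/(2\varepsilon)} .
$$

This gives $|u_0-\tilde u|\le C\varepsilon^2e^{-d/\varepsilon}$ for $\varepsilon s_0\le d\le2a$. Together with (i) and the maximum principle, it proves (iii).

Gradient estimates on balls of radius $\varepsilon$ now show that $e^{d/\varepsilon}u_0\to A_0$ in $C^1_{\rm loc}(\{0<d<2a\})$. Identity (5.4) restates $\varepsilon^2\Delta u_0=u_0$. It implies $\Delta\rho\to-2\partial_d\log A_0=H$, which completes (iv). ∎

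**Proof of Theorem 4.1.** Take $F=\varepsilon^{-2}F_0$, which is monostable by Lemma 5.1(iii). The steady state $U_0$ is nonconstant and stable by Lemma 5.2(i) and (ii). ∎

### 5.2 Encoding the target and reading the curvature

From now on we assume (C). We shrink $a$ so that $\Omega'\subset\{d>4a\}$, and we set

$$
r=a/1000,\qquad b=a+2r,\qquad D=\{d>b\}.
$$

The domain $D$ is smooth and connected. We identify $\partial D$ with $\partial\Omega$ and write $\mathcal H\psi$ for the harmonic extension of $\psi\in C(\partial\Omega)$ to $D$.

Let $y_0$ be a point as in (C). Suppose that a tangent vector $X$ at $y_0$ annihilates $H(\cdot,t)$ for all $t\in(a+r,b)$. By (3.1), the rational function $t\mapsto XJ/J$ is then constant, and it vanishes at $t=0$. Hence $Xe_k=0$ for all $k$, so $X=0$. We can therefore choose $t_1<\dots<t_{n-1}$ in $(a+r,b)$ such that the functions

$$
H_i=H(\cdot,t_i),\qquad i=1,\dots,n-1,
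$$

form a chart on an open neighborhood $\Pi$ of $y_0$ in $\partial\Omega$. If $n=1$, we put $\Pi=\partial\Omega$.

Affine changes of $u$ preserve the form of (1.1), stability, and monostability. We may thus assume that $\phi$ is smooth with values in $[1/4,3/4]$. Fix $K\ge1$ so large that the following statements hold.

**(K1)** If $z\le4$ and $(K-\Delta)z\le K$ on $\{d\ge2a\}$, then $z\le2$ on $\{d\ge3a\}$.

**(K2)** If $0\le z\le2$ and $(K-\Delta)z=K\tilde\phi$ on $\{d\ge3a\}$, then

$$
|z-\phi|\le\alpha/2+C_K\|\tilde\phi-\phi\|_{L^n(\{d>3a\})}\quad\text{on }\{d\ge4a\}.
$$

Such a $K$ exists because the influence of bounded boundary values at distance $a$ tends to zero as $K\to\infty$. For (K2), we also use $(K-\Delta)(z-\phi)=\Delta\phi+K(\tilde\phi-\phi)$. The first term contributes at most $\|\Delta\phi\|/K$, and the second is controlled by the Aleksandrov maximum principle [5, Theorem 9.1].

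The next proof is the duality argument for Runge approximation; see Lax [8].

**Lemma 5.3 (Harmonic encoding).** *There are $\psi\in C(\partial\Omega,[2,3])$, constant outside a compact subset of $\Pi$, a function $\mathfrak f\in C_c^\infty(\mathbb R,[0,1])$, and $\eta_0>0$ such that*

$$
|\theta-\mathcal H\psi|\le\eta_0\ \text{ on }\{d\ge2a\}\quad\Longrightarrow\quad C_K\|\mathfrak f(\theta)-\phi\|_{L^n(\{d>3a\})}<\alpha/4 .
$$

*Proof.* It suffices to make $\|\mathfrak f(\mathcal H\psi)-\phi\|_{L^n(D)}$ arbitrarily small, and then to choose $\eta_0$ by the Lipschitz continuity of $\mathfrak f$. For $n=1$, give $\psi$ the values $2$ and $3$. Then $\mathcal H\psi$ is affine and injective, and the claim is immediate.

Let $n\ge2$. Cover all of $D$ except a set of small measure by finitely many disjoint closed cubes in $D$, on each of which $\phi$ has small oscillation. If $I$ is their union, then $D\setminus I$ is connected. Choose $\vartheta\in C_c^\infty(D)$ which, near each cube, equals the value of $\phi$ at its center.

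Let $\mu$ be a finite signed measure on $I$ which annihilates $\mathcal H\psi_0$ for every $\psi_0\in C_c(\Pi)$. Its Dirichlet Green potential $\mathcal G\mu$ is harmonic on $D\setminus I$ and has zero Cauchy data on $\Pi$. By unique continuation it vanishes on $D\setminus I$. Hence

$$
\int\vartheta\,d\mu=-\int_D(\mathcal G\mu)\,\Delta\vartheta=0 .
$$

By the Hahn–Banach theorem, some $\mathcal H\psi_0$ is as close to $\vartheta$ on $I$ as we wish. Put $\psi=5/2+\psi_0/N$ with $N$ large. Finally, choose $\mathfrak f$ with $\mathfrak f(5/2+z/N)=z$ for $z\in[1/8,7/8]$. ∎

We now turn to the curvature. Call a pair $(m,S)$ of smooth functions on $\mathbb R$ *admissible* if

- $m=1$ and $S=0$ on $(-\infty,a+r]$;
- $m>0$ on $(-\infty,b)$ and $m=0$ on $[b,\infty)$;
- $\int_a^bm\le3r$.

The function $m$ will be the ratio of the decay rates of $v$ and $u$, and $S$ will be a source. Define $T$ on $\partial\Omega\times[0,2a]$ by

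$$
\partial_tT=\tfrac12\bigl(m(t)-1\bigr)H(y,t)\,T+S(t),\qquad T(y,0)=0, \tag{5.6}
$$

and write $T_b=T(\cdot,b)$.

**Lemma 5.4 (Functions of the curvature).** *For any $h_1,\dots,h_{n-1}\in C(\mathbb R)$ there is an admissible pair with*

$$
\Bigl|T_b-\sum_ih_i(H_i)\Bigr|\le\tfrac14\quad\text{on }\partial\Omega .
$$

*Proof.* For $n=1$ take $S=0$. Otherwise choose $0<c\le r/(2n)$ so small that $\sum_ih_i(H_i)$ differs by less than $1/8$ from

$$
\sum_ih_i(H_i)\exp\Bigl(c\sum_{j>i}H_j\Bigr). \tag{5.7}
$$

The exponentials $z\mapsto e^{c'z}$ with $0<c'<c$ span a dense subspace of the continuous functions on any compact interval. Indeed, the Laplace transform of an annihilating measure is entire and vanishes on $(0,c)$. Thus (5.7) is a uniform limit of finite linear combinations of the functions

$$
\exp\Bigl(c'H_i+c\sum_{j>i}H_j\Bigr). \tag{5.8}
$$

Fix such a combination with error less than $1/16$.

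Let $\varrho_w\ge0$ be a mollifier of small width $w$. Put $m(t)=1+2c\sum_i\varrho_w(t-t_i)$ for $t\le b-w$, and let $m$ decrease from $1$ to $0$ on $[b-w,b]$, vanishing only at $b$. By (5.6),

$$
T_b(y)=\int_0^bS(t)\exp\Bigl(\tfrac12\int_t^b(m(t')-1)H(y,t')\,dt'\Bigr)\,dt .
$$

Choose $t$ near $t_i$ with $\int_t^\infty\varrho_w(t'-t_i)\,dt'=c'/c$. At this point the exponential tends uniformly to (5.8) as $w\to0$. We fix $w$ small and let $S$ be a sufficiently close smooth approximation of the corresponding combination of Dirac measures. ∎

### 5.3 Storing the boundary data

We now define the additional reaction term for $v$. Its ingredients are an admissible pair $(m,S)$, a function $g\in C_c^\infty((b,b+r)\times\mathbb R)$, and parameters $\sigma>0$ and $\tau\in[0,1]$. Fix a smooth $0\le\chi\le1$ with $\chi=0$ on $(-\infty,a]$ and $\chi=1$ on $[a+r,\infty)$. Put

$$
\Theta(t)=\exp\Bigl(-\frac1\varepsilon\Bigl(a+\int_a^tm\Bigr)\Bigr),\qquad\beta=\Theta(b),\qquad\Lambda=e^{r/\varepsilon}.
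$$

Then

$$
\Lambda^{-1003}\le\beta\le\Theta(t)\le\Lambda^{-1000}\quad\text{for }t\ge a. \tag{5.9}
$$

For small $\varepsilon$, any fixed power of $1/\varepsilon$ can be absorbed by one factor $\Lambda$. Define

$$
E_2(u,v)=\Bigl(\frac{1-m^2}{\varepsilon^2}+\frac{m'}{\varepsilon}\Bigr)v+\Theta\Bigl[\frac{2mS}{\varepsilon}+g\Bigl(t,\frac v\Theta\Bigr)+\sigma\chi\Bigl(\tau-\frac v\Theta\Bigr)\Bigr], \tag{5.10}
$$

where $m,m',S,\chi,\Theta$ are evaluated at $t=-\varepsilon\log u$.

The function $E_2$ vanishes for $u\ge\Lambda^{-1000}$. For $0<u\le\Lambda^{-1003}$ it equals $\varepsilon^{-2}v+\sigma(\beta\tau-v)$, and we use the same formula for $u\le0$. Thus $E_2$ is smooth on $\mathbb R^2$.

We freeze $u=u_0$ and consider the scalar equation

$$
(\Delta-\varepsilon^{-2})(v-v_0)+E_2(u_0,v)=0\quad\text{on }\Omega. \tag{5.11}
$$

On $\{d\ge r\}$ we substitute $v=\Theta(\rho)\theta$. By (5.4), the equation becomes $\mathcal N_\varepsilon[\theta]=0$, where

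$$
\begin{aligned}
\mathcal N_\varepsilon[\theta]={}&\Delta\theta-m'(\Delta\rho)\theta-\frac{2m}{\varepsilon}\Bigl[\nabla\rho\cdot\nabla\theta-\tfrac12(m-1)(\Delta\rho)\theta-S\Bigr]\\
&+g(\rho,\theta)+\sigma\chi\cdot(\tau-\theta),
\end{aligned} \tag{5.12}
$$

and $m,m',S,\chi$ are evaluated at $\rho$.

**Lemma 5.5 (Barriers).** *One can choose $m,S,g,\sigma$ and continuous functions $\underline\theta\le\overline\theta$ on $\{d\ge r\}$, all independent of $\varepsilon$ and $\tau$, such that for small $\varepsilon$ and all $\tau\in[0,1]$:*

(i) *$\underline\theta$ is a subsolution and $\overline\theta$ is a supersolution of $\mathcal N_\varepsilon[\theta]=0$. Moreover $\underline\theta<0<\overline\theta$ on $\{r\le d\le a\}$.*

(ii) *Every solution between them satisfies $|\theta-\mathcal H\psi|\le\eta_0$ on $\{d\ge2a\}$.*

*Proof.* **The levels.** Fix $0<\eta<\eta_0/6$ such that $1/\eta$ is an even integer, and let $\mathbb L=2\eta\mathbb Z\cap[2,3]$. Choose a smooth nondecreasing $j$ with $j(z)=\eta/4$ for $z\le0$ and $j(z)=z$ for $z\ge\eta/2$. The function

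$$
B(x)=j\bigl(2(8^n-|x|^{-n})\bigr),\qquad|x|\le1/4,
$$

is smooth. It equals $\eta/4$ near $0$, is at least $8$ on $|x|=1/4$, and satisfies $\Delta B<0$ where $B\ge\eta/2$.

Put $G=1+\max|\Delta B|$. Choose a smooth $0\le\gamma\le G$, supported in the intervals $(l-\eta,l)$ with $l\in\mathbb L$, and equal to $G$ on each $[l-\eta/2,l-\eta/4]$. Then

$$
\Delta(l-B)+\gamma(l-B)>0\quad\text{for }l\in\mathbb L. \tag{5.13}
$$

Let $\zeta\in C_c^\infty((1/8,1),[0,1])$ equal $1$ on $[1/4,3/4]$. For a small width $\omega$, to be fixed below, set

$$
g(t,\theta)=\omega^{-2}\zeta\Bigl(\frac{t-b}{\omega}\Bigr)\gamma(\theta).
$$

We also put $C_0=n(G+1)+4$. This constant is fixed before the following choices.

**The walls.** Choose finite sets $Z_i\subset\mathbb R$ such that $Z=\bigcup_iH_i^{-1}(Z_i)$ has measure zero in $\partial\Omega$. This excludes only countably many values.

We take the sets $Z_i$ so fine that $\psi$ oscillates by less than $\eta$ on every component of $\partial\Omega\setminus Z$. To see that this is possible, recall that $\psi$ is constant outside a compact subset of $\Pi$. The components which meet that subset are small coordinate boxes of the chart $(H_i)$. Hence there is a locally constant function

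$$
l:\partial\Omega\setminus Z\to\mathbb L,\qquad|l-\psi|\le2\eta .
$$

Apply Lemma 5.4 to functions $-(G+1)\le h_i\le0$ which equal $-(G+1)$ near $Z_i$ and are supported in a small neighborhood of $Z_i$. We obtain $(m,S)$ and open neighborhoods $Z'\subset W$ of $Z$ such that

$$
-C_0<T_b\le\tfrac14,\qquad T_b\le-G-\tfrac34\ \text{ on }Z',\qquad T_b\ge-\tfrac14\ \text{ outside }W. \tag{5.14}
$$

The measure $|W|$ can be made as small as we wish. For $n=1$ all three sets are empty.

**Barriers on $D$.** Write $\xi=(d-b)/\omega$. Let $V''=G\zeta$ with $V=0$ on $[1,\infty)$. Then $V$ is nonincreasing, and $0\le V\le G$ on $[0,\infty)$. Choose a smooth $c\ge0$ on $\partial\Omega$ with $c=0$ near $Z$ and $c\ge G+4$ outside $Z'$. Define

$$
\theta^+=\min\bigl\{4,\ \ l(y)+\eta\log(1+\xi),\ \ c(y)-V(\xi)+\eta\log(1+\xi)\bigr\}.
$$

Near $Z$ the second entry exceeds the third and is omitted. Thus $\theta^+$ is continuous. Define also

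$$
\theta^-=\max\bigl\{-C_0,\ \ T_b(y)-\log(1+\xi),\ \ l(y_k)-B\bigl((x-x_k)/\omega\bigr)\bigr\}.
$$

Here the $x_k$ are finitely many points with coordinates $\xi=1/2$ and $y_k\notin W$. The $k$-th bump enters the maximum only on the ball $|x-x_k|\le\omega/4$.

For small $\omega$, on this ball we have $l(y)=l(y_k)$, $T_b\ge-1/2$, and $c\ge G+3$. The bump is at most $-5$ on the boundary of the ball, so it is inactive there. It also lies below $\theta^+$. By compactness we can choose the $x_k$ so that

$$
\theta^-\ge\psi-3\eta\ \text{ on }\{\xi=\tfrac12,\ y\notin W\},\qquad\theta^+\le\psi+3\eta\ \text{ on }\{\xi=1\}. \tag{5.15}
$$

There is an $R$ independent of $\omega$ such that only the constants $4$ and $-C_0$ are active for $\xi\ge R$. We require $R\omega<r$ and extend $\theta^\pm$ to $D$ by these constants. By (5.14),

$$
\theta^-=T_b,\qquad\theta^+>T_b+\tfrac14\qquad\text{on }\{\xi=0\}. \tag{5.16}
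$$

Since $\theta^+$ is nondecreasing in $\xi$, it follows that $\theta^-\le\theta^+$.

For small $\omega$, the nonconstant entries are strict super- and subsolutions of $\Delta\theta+g(d,\theta)=0$ on $0\le\xi\le R$. Indeed, the logarithms contribute strictly signed terms of order $\omega^{-2}$, whereas curvature and tangential derivatives contribute $O(\omega^{-1})$. The term $g$ is handled as follows.

- On the second entry of $\theta^+$ it vanishes, because $\gamma=0$ on $[l,l+\eta]$.
- On the third entry of $\theta^+$ it is dominated by $\omega^{-2}V''$.
- On the second entry of $\theta^-$ it has the favorable sign.
- On the bumps we have $\zeta=1$, and (5.13) applies.

**Continuation toward the boundary.** On $\{r\le d\le b+\omega_1\}$, where $0<\omega_1\le\omega/8$, we use $T\pm\varpi(d)$ with a positive increasing function $\varpi$. By Lemma 5.2(iv), there is a $C_1$, independent of $\varpi$ and of small $\varepsilon$, such that

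$$
\bigl|\Delta(T\pm\varpi)\mp\varpi''\bigr|+\bigl|m'(\rho)(\Delta\rho)(T\pm\varpi)\bigr|+1\le C_1(1+\varpi+\varpi').
$$

Set

$$
\varpi(b+t)=\tfrac14+N(t-4C_1t^2)\qquad\text{for }-\tfrac1{8N}\le t\le\omega_1 .
$$

Choose first $\omega_1$ small and then $N$ large. On this interval we then have $\varpi>0$ and

$$
\varpi''\le-C_1(1+\varpi+\varpi'),\qquad\varpi'\ge\max|\partial_tT|,\qquad\varpi'>\bigl(1+\max|(m-1)H|\bigr)\varpi, \tag{5.17}
$$

and $\varpi(b+\omega_1)>C_0+\max|T|$. Extend $\varpi$ smoothly down to $r$, keeping it positive and keeping the last inequality in (5.17).

For $\theta=T+\varpi$, the square bracket in (5.12) converges uniformly to $\varpi'-\frac12(m-1)H\varpi>0$. Its contribution to $\mathcal N_\varepsilon$ is therefore nonpositive. It tends uniformly to $-\infty$ on $\{r\le d\le b-1/(8N)\}$, where $m$ is bounded below. On the rest of the region we use the first inequality in (5.17). The term $g$ vanishes throughout. Hence $T+\varpi$ is a strict supersolution when $\sigma=0$, uniformly for small $\varepsilon$. Likewise, $T-\varpi$ is a strict subsolution.

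Now define

$$
\overline\theta=\begin{cases}T+\varpi,&r\le d\le b,\\ \min\{T+\varpi,\theta^+\},&b\le d\le b+\omega_1,\\ \theta^+,&d\ge b+\omega_1.\end{cases}
$$

Define $\underline\theta$ in the same way from $T-\varpi$, $\theta^-$, and the maximum.

By (5.16), only $T\pm\varpi$ are active near $d=b$. Only $\theta^\pm$ are active near $d=b+\omega_1$. In between we have $\underline\theta\le T_b\le\overline\theta$, so the barriers are ordered.

Wherever $\theta^\pm$ are active, $m(\rho)=m'(\rho)=0$ for small $\varepsilon$. Also $g(\rho,\cdot)\to g(d,\cdot)$ uniformly. All strict inequalities therefore persist for small $\sigma$ and $\varepsilon$. On the constants $4$ and $-C_0$, the term with $\sigma$ has the correct sign. Since $T=0$ for $d\le a$, this proves (i).

**The interior estimate.** Let $\theta$ be a solution between the barriers. Then $|\theta|\le C_0$ on $\{\xi\ge1/8\}$. For small $\varepsilon$,

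$$
\Delta\theta\le\sigma(C_0+1)\ \text{ on }\{\xi>\tfrac12\},\qquad\Delta\theta\ge-\sigma(C_0+1)\ \text{ on }\{\xi>1\}.
$$

The Poisson kernels of $\{d>t\}$, with poles in $\{d\ge2a\}$, are uniformly bounded and depend continuously on $t\in[b,b+r]$. Hence (5.15) gives

$$
|\theta-\mathcal H\psi|\le3\eta+C\,C_0\bigl(|W|+\sigma\bigr)+o(1)\quad\text{on }\{d\ge2a\}.
$$

Here $o(1)$ refers to $\omega\to0$, and $C$ depends only on $\Omega$ and $a$. Choosing $W$, $\omega$, and $\sigma$ small, in this order, proves (ii). ∎

Barriers alone do not give strict stability. We obtain a quantitative bound by differentiating a monotone family of solutions at a suitable parameter value, in the manner of Struwe's monotonicity trick.

**Lemma 5.6 (Stable storage).** *For small $\varepsilon$ there are $\tau\in(0,1)$ and a solution $v_1$ of (5.11) such that:*

(i) *$|v_1|\le C\Theta(\rho)$ on $\{d\ge3r\}$, and $|v_1/\beta-\mathcal H\psi|\le\eta_0$ on $\{d\ge2a\}$.*

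(ii) *The operator $\mathcal A=\Delta-\varepsilon^{-2}+\partial_vE_2(u_0,v_1)$ satisfies $\|(\lambda-\mathcal A)^{-1}\|\le\Lambda^4$ for $\operatorname{Re}\lambda\ge0$.*

*Proof.* On $\{d\le3r\}$ we have $E_2(u_0,\cdot)=0$ and $\Theta(\rho)=u_0$. Define $\overline v$ as $v_0+\Lambda^{-2}$ for $d\le r$, as $\Theta(\rho)\overline\theta$ for $d\ge3r$, and as the minimum of the two in between.

By Lemma 5.2(iii), the function $u_0\overline\theta-v_0$ is positive for $r\le d\le3r$. It is of order $\Lambda^{-1}$ at $d=r$ and of order $\Lambda^{-3}$ at $d=3r$. Thus $\overline v$ is a supersolution of (5.11). In the same way, $v_0-\Lambda^{-2}$ and $\Theta(\rho)\underline\theta$ give a subsolution $\underline v\le\overline v$.

Let $v^\tau$ be the minimal solution from Lemma 3.3. It satisfies (i), and it is nondecreasing in $\tau$. The estimate $|v^\tau-v_0|\le C\Lambda^{-1000}$ holds on $\{\rho\ge a\}$ by (5.9), and elsewhere by the maximum principle. Hence the monotone function $\tau\mapsto\int_\Omega v^\tau$ has a derivative of size at most $C\Lambda^{-1000}$ at some $\tau\in(0,1)$. We fix this $\tau$ and put $v_1=v^\tau$.

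For $h>0$, the quotients $z_h=(v^{\tau+h}-v^\tau)/h\ge0$ solve

$$
(\Delta+c_h)z_h=-\sigma\chi(\rho)\Theta(\rho),\qquad|c_h|\le C\varepsilon^{-2}.
$$

Local elliptic estimates on balls of radius $\varepsilon$ turn their $L^1$ bound into $\|z_h\|\le C\varepsilon^{-n}\Lambda^{-1000}$ for small $h$. In particular, $v^{\tau+h}\to v^\tau$ uniformly. A subsequence of $z_h$ therefore converges to a function $z$ with

$$
\mathcal Az=-\sigma\chi(\rho)\Theta(\rho),\qquad0\le z\le C\varepsilon^{-n}\Lambda^{-1000}.
$$

By (5.10), we have $\mathcal A1\le-1$ on $\{\rho\le a+r\}$. On the complement, $\mathcal A1\le C/\varepsilon$ and $\chi(\rho)\Theta(\rho)\ge\beta$. Consequently $\overline z=1+\varepsilon^{-2}z/\beta$ satisfies

$$
\mathcal A\overline z\le-1,\qquad1\le\overline z\le\Lambda^4 .
$$

The positive semigroup $e^{t\mathcal A}$ thus decays exponentially, and $\int_0^\infty e^{t\mathcal A}1\,dt\le\overline z$. The Laplace representation of the resolvent gives (ii). ∎

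### 5.4 Displaying the target and coupling the species

Put $\delta=\Lambda^{-1250}$. Let $\chi_1$ be smooth and nonincreasing, with $\chi_1=1$ on $(-\infty,2]$ and $\chi_1=0$ on $[3,\infty)$. Define

$$
E_1(u,v)=\chi_1(u/\delta)\bigl[(\varepsilon^{-2}-K)u+K\delta\,\mathfrak f(v/\beta)\bigr].
$$

Our kinetics is

$$
F=\varepsilon^{-2}F_0+E,\qquad E=(E_1,E_2). \tag{5.18}
$$

For $u\ge0$ and small $\varepsilon$, the definition gives

$$
E_1\ge0,\qquad-\varepsilon^{-2}+\partial_uE_1\le-K,\qquad-\varepsilon^{-2}u+E_1\le K\bigl(\delta\,\mathfrak f(v/\beta)-u\bigr). \tag{5.19}
$$

The last inequality is an equality for $u\le2\delta$.

**Lemma 5.7 (Display).** *For small $\varepsilon$, the equation*

$$
(\Delta-\varepsilon^{-2})(u_1-u_0)+E_1(u_1,v_1)=0\quad\text{on }\Omega \tag{5.20}
$$

*has a solution with $u_0\le u_1\le u_0+3\delta$. It satisfies $|u_1/\delta-\phi|\le3\alpha/4$ on $\{d\ge4a\}$.*

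*Proof.* The functions $u_0$ and $u_0+3\delta$ are a sub- and a supersolution, so $u_1$ exists.

On $\{d\ge2a\}$ we have $u_0\le\delta$. By (5.19), $z=u_1/\delta$ satisfies $0\le z\le4$ and $(K-\Delta)z\le K$ there. Thus (K1) gives $z\le2$ on $\{d\ge3a\}$. On this set we therefore have

$$
(K-\Delta)z=K\,\mathfrak f(v_1/\beta).
$$

The claim follows from (K2), Lemma 5.3, and Lemma 5.6(i). ∎

It remains to correct $U_1=(u_1,v_1)$ to a stable steady state. At all points within distance $4\delta$ of the range of $(u_0,v_1)$, we have

$$
|DE|\le\Lambda^4,\qquad|\partial_vE_1|\le\Lambda^{-246},\qquad|D^2E_2|\le\Lambda^{1007},\qquad|D^2F|\le\Lambda/\delta. \tag{5.21}
$$

To check this, recall that $E_2$ depends on $u$ only for $\Lambda^{-1003}\le u\le\Lambda^{-1000}$. There $|v|+\Theta\le C\Lambda^{-1000}$ by Lemma 5.6(i). Up to powers of $\varepsilon$, each $u$-derivative of (5.10) costs a factor $1/u$, and each $v$-derivative costs at most a factor $1/\Theta$. The bounds for $E_1$ follow from its definition and $\delta/\beta\le\Lambda^{-247}$.

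**Lemma 5.8 (Residual and resolvent).** *For small $\varepsilon$,*

$$
\|\Delta U_1+F(U_1)\|\le\Lambda^{-100}\delta,\qquad\bigl\|(\lambda-\Delta-DF(U_1))^{-1}\bigr\|\le\Lambda^{10}\quad\text{for }\operatorname{Re}\lambda\ge0 .
$$

*Proof.* By (5.11) and (5.20), the residual equals

$$
\varepsilon^{-2}\bigl[F_0(U_1)+U_1-F_0(U_0)-U_0\bigr]+\bigl(0,\ E_2(u_1,v_1)-E_2(u_0,v_1)\bigr).
$$

The first term is supported in $\{d\le r\}$. The sources $E_1$ and $E_2$ in (5.20) and (5.11) are bounded by $C\varepsilon^{-2}\Lambda^{-1000}$ and supported in $\{d\ge999r\}$. By Lemma 3.4, $|U_1-U_0|\le C\Lambda^{-1499}$ on $\{d\le r\}$. The first term is thus at most $\Lambda^{-1498}$.

The second term vanishes on $\{d\ge1004r\}$, because $u_0\le u_1\le\Lambda^{-1003}$ there. The source $E_1(u_1,v_1)$ is bounded by $C\varepsilon^{-2}\delta$ and supported in $\{d\ge1249r\}$. Lemma 3.4 gives $|u_1-u_0|\le\Lambda^{-122}\delta$ on $\{d\le1004r\}$. By (5.21), the second term is at most $\Lambda^{-118}\delta$. This proves the first estimate.

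For the resolvent, write $DF(U_1)=-\varepsilon^{-2}I+V_{\rm in}+V_{\rm out}$, where

$$
V_{\rm in}=\varepsilon^{-2}\bigl(DF_0(U_1)+I\bigr),\qquad V_{\rm out}=DE(U_1).
$$

These potentials are supported in $\{d\le r\}$ and $\{d\ge999r\}$, respectively. Let $R_{\rm in}$ and $R_{\rm out}$ be the resolvents at $\lambda$ of $\Delta-\varepsilon^{-2}+V_{\rm in}$ and $\Delta-\varepsilon^{-2}+V_{\rm out}$. Since $\|U_1-U_0\|\to0$, Lemma 5.2(ii) shows that $R_{\rm in}$ exists and $\|R_{\rm in}\|\le C\varepsilon^2$.

By (5.21), the second operator differs by at most $\Lambda^{-240}$ from the triangular operator

$$
\begin{pmatrix}\Delta-\varepsilon^{-2}+\partial_uE_1(U_1)&0\\ \partial_uE_2(U_1)&\mathcal A\end{pmatrix}.
$$

The resolvents of the diagonal entries are bounded by $1$ and $\Lambda^4$, according to (5.19) and Lemma 5.6(ii). The lower left entry is bounded by $\Lambda^4$. Hence $R_{\rm out}$ exists, and $\|R_{\rm out}\|\le\Lambda^9$.

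With $R_0$ as in Lemma 3.4, the resolvent identity gives

$$
\bigl(\lambda-\Delta-DF(U_1)\bigr)(R_{\rm in}+R_{\rm out}-R_0)=I-V_{\rm out}R_0V_{\rm in}R_{\rm in}-V_{\rm in}R_0V_{\rm out}R_{\rm out}.
$$

By Lemma 3.4, the last two terms have norm at most $C\Lambda^{4-499+9}$. A Neumann series yields a right inverse of norm at most $\Lambda^{10}$. By the Fredholm alternative, it is the inverse. ∎

**Proof of Theorem 4.2.** Consider the map

$$
\Phi\mapsto-\bigl(\Delta+DF(U_1)\bigr)^{-1}\bigl[\Delta U_1+F(U_1+\Phi)-DF(U_1)\Phi\bigr]
$$

on the ball $\|\Phi\|\le\Lambda^{-80}\delta$ in $C(\overline\Omega,\mathbb R^2)$. By Lemma 5.8 and (5.21), the image of $0$ has norm at most $\Lambda^{-90}\delta$, and the Lipschitz constant is at most $\Lambda^{-69}$. Its fixed point gives a steady state $U=(u,v)=U_1+\Phi$ of (1.1), which is smooth by elliptic regularity.

We have $\|DF(U)-DF(U_1)\|\le\Lambda^{-79}$. By Lemma 5.8, the operator $\lambda-\Delta-DF(U)$ is therefore invertible for all $\operatorname{Re}\lambda\ge0$. Thus $U$ is stable. Lemma 5.7 gives $|u/\delta-\phi|<\alpha$ on $\Omega'$.

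We next check that (5.18) is monostable. On $\{u\ge u_\sharp\}$ it equals $\varepsilon^{-2}F_0$, so every orbit enters $\{u<u_\sharp\}$ by Lemma 5.1(iii). There $\dot v$ grows at most linearly in $v$, uniformly in $u$. By (5.19), we also have $\dot u\le-K(u-\delta)$ as long as $u\ge0$. Every orbit therefore enters the forward invariant half-plane $\{u<2\delta\}$, where

$$
\dot u=K\bigl(\delta\,\mathfrak f(v/\beta)-u\bigr),\qquad\dot v=\sigma(\beta\tau-v).
$$

All solutions of this system converge to $(\delta\,\mathfrak f(\tau),\beta\tau)$, and the eigenvalues at this equilibrium are $-K$ and $-\sigma$.

Taking $u/\delta$ as the new first unknown completes the proof. ∎

**Proof of Corollary 4.3.** By Lemma 3.2, disks and solids of revolution are not universal. A smooth simple closed plane curve other than a circle has nonconstant curvature, so (i) follows from Theorem 4.2.

For (ii) we use the theorem of Voss [24]: a closed real analytic surface of genus zero in $\mathbb R^3$ whose mean and Gauss curvatures have everywhere dependent differentials is a surface of revolution. Every other such surface satisfies (C).

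For (iii), note that (C) is open. To prove density, write $\partial\Omega$ near a point as a graph over its tangent plane. A small localized change of the quadratic terms makes the principal curvatures distinct at that point. In principal coordinates, adding a localized term $t\sum_ix_i^3$ changes the matrix $(\partial_j\kappa_i)$ there by $\pm6tI$. This matrix is therefore invertible for all small $t\ne0$. As the $\kappa_i$ are distinct, (C) follows. Positivity of the principal curvatures is preserved by these perturbations. ∎
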